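\documentclass[11pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\TT{\mathbb T}
\newcommand\cV{\mathcal V}
\newcommand\cN{\mathcal N}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\sfZ{\mathsf Z}
\newcommand\sfC{\mathsf C}
\newcommand\sfL{\mathsf L}
\newcommand\sfX{\mathsf X}
\newcommand\sfz{\mathsf z}
\newcommand\sfv{\mathsf v}
\newcommand\sfr{\mathsf r}
\newcommand\bla{\boldsymbol{\lambda}}
\newcommand\bmu{\boldsymbol{\mu}}
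\newcommand\pr{\mathrm{pr}}
\newcommand\vir{\mathrm{vir}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Exp{Exp}
\DeclareMathOperator\Res{Res}

\begin{document}

\title[Solving gauge origami theory]{Dyson--Schwinger equations and the solution of gauge origami theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp algebraic compactness theorem for Nekrasov's origami moduli spaces and derive non-perturbative Dyson--Schwinger equations for every rank vector. We show that these equations determine all tautological integrals, which answers a question of Arbesfeld--Kool--Lim. We then solve them. The poles in the framing parameters are simple and explicit, and each residue is an origami integral of smaller instanton number. This gives a recursion for all the integrals. As applications, we prove that the completed partition function converges on the unit disc and is entire in the framing parameters, we compute the folded instanton partition function of rank $(1,1)$ in closed form, confirming a conjectured eta quotient formula, and we separate variables for crossed instantons of arbitrary ranks.
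\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_{Q_2}(r,n)$ be the moduli space of stable representations of the ADHM quiver. The series of equivariant integrals
\begin{equation}\label{eqn:N2}
\sum_{n\geq 0} q^n\int_{M_{Q_2}(r,n)} e(T\otimes e^{-s_3})
\end{equation}
is Nekrasov's $\cN=2^*$ partition function, or the rank $r$ Vafa--Witten partition function of $\C^2$. Localization writes it as a sum over $r$-tuples of partitions, but hides two of its basic properties. First, most poles of the individual terms cancel, and the residues at the remaining poles reproduce the series. This is Zamolodchikov's recursion \cite{Zam}; see \cite{Pog,FL} for $r=2$ and Sysoeva--Bykov \cite{SB} for all $r$. Second, the tautological integrals for different $n$ satisfy linear relations, the \emph{non-perturbative Dyson--Schwinger equations} \cite{Nek1}.

Nekrasov introduced gauge origami to explain the second property \cite{Nek2,Nek3}. It replaces $\C^2$ by the union of the six coordinate planes $\C^2_A\subset\C^4$, where $A\subset\{1,2,3,4\}$ has two elements, with a rank $r_A$ on each plane. Arbesfeld--Kool--Lim \cite{AKL} equipped the resulting moduli spaces $M_{Q_4}(\vec r,n)$ with Oh--Thomas virtual cycles \cite{OT} and showed that these produce Nekrasov's partition function. For two transverse planes they deduce the Dyson--Schwinger equations from Nekrasov's compactness theorem, whose proof is real-analytic. They also show that this compactness fails when two planes share a line. The following questions are raised in \cite[Sect.~2.8]{AKL}.
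\begin{enumerate}
\item Is there an algebraic proof of compactness, and are there Dyson--Schwinger equations for arbitrary $\vec r$?
\item Do the Dyson--Schwinger equations characterize series such as \eqref{eqn:N2}?
\end{enumerate}
We answer both affirmatively. The answer to (2) also provides a way to compute. The residue of a solution is again a solution, so it can be identified by uniqueness. In this way we obtain a Zamolodchikov recursion for every rank vector. We work with the quiver throughout and do not address the framed sheaves conjecture of \cite{AKL}.

\subsection{Dyson--Schwinger equations}

Let $r=\sum_A r_A\geq1$. We number the framing vectors $i=1,\ldots,r$, call them \emph{branes}, and write $A_i$ for the plane of brane $i$. Then $M_{Q_4}(\vec r,n)$ parametrizes endomorphisms $B_1,\ldots,B_4$ of $V=\C^n$, vectors $I_i\in V$ which generate $V$ under the $B_a$, and covectors $J_i\in V^*$, up to $\mathrm{GL}(V)$, such that
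\begin{equation}\label{eqn:ADHM}
\begin{gathered}
{}[B_a,B_b]+\sum_{A_i=\{a,b\}}I_iJ_i=0\quad(a<b),\\
B_cI_i=0,\quad J_iB_c=0\quad(c\notin A_i),\qquad J_jI_i=0\quad(A_i\cap A_j=\varnothing).
\end{gathered}
\end{equation}
The torus $\TT=\{t_1t_2t_3t_4=1\}\times(\C^*)^r$ scales $B_a,I_i,J_i$ by $t_a^{-1}$, $w_i^{-1}$, $t_{A_i}^{-1}w_i$, where $t_{\{a,b\}}=t_at_b$. We write $t_a=e^{s_a}$, $t_A=e^{s_A}$, $w_i=e^{v_i}$ and $\Bbbk=\Q(s_1,s_2,s_3)$. The complement of $A$ is denoted by $\overline A$.

Two distinct branes are \emph{parallel}, \emph{folded} or \emph{crossed} if $|A_i\cap A_j|$ is $2$, $1$ or $0$. Let $\cV$ be the rank $n$ tautological bundle. For a symmetric polynomial $f$ in its Chern roots, define the \emph{correlator}
\[
\langle f\rangle_n=\frac1{\sfC}\int_{[M_{Q_4}(\vec r,n)]^{\vir}}f(\cV),\qquad
\sfC=\pm\prod_{i<j\text{ crossed}}(v_j-v_i-s_{A_j}),
\]
with the orientation of \cite{AKL} and the sign for which $\langle1\rangle_0=1$. The origami partition function is $\sfZ=\sum_nq^n\langle1\rangle_n$. We write $\sfZ^K$, $\sfC^K$ for the K-theoretic versions, and $\sfZ_A$, $\sfZ^K_A$ for a single brane on $\C^2_A$. The last two are known explicitly \cite[Sect.~2.7, 2.8]{AKL}. For instance
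\[
\sfZ_{12}=\overline\eta(q)^{-(s_1+s_3)(s_2+s_3)/(s_1s_2)},\qquad \overline\eta(q)=\prod_{n>0}(1-q^n).
\]

Take an ordered pair of branes $i\neq j$ with $A_i=\{a,b\}$ and $A_j=\{a,c\}$. If they are parallel, then $b=c$ and we take $a<b$. A \emph{resonance} is a linear form
\begin{equation}\label{eqn:res}
\omega=v_j-v_i-ks_a-ls_c,\qquad k,l\geq1,\qquad l=1\text{ if $i,j$ are folded}.
\end{equation}
Its \emph{size} is $|\omega|=kl$. The torus scales the function $\gamma_\omega=J_jB_a^{k-1}B_b^{l-1}I_i$ by $e^\omega$. There are no resonances between crossed branes.

\begin{theorem}\label{thm:compact}
For all $\vec r$ and $n$, the functions $\tr B_a^k$ with $1\leq k\leq n$ and $\gamma_\omega$ with $|\omega|\leq n$ define a proper morphism $\pi$ from $M_{Q_4}(\vec r,n)$ to an affine space. For a subtorus $\TT'\leq\TT$, the fixed loci $M_{Q_4}(\vec r,n)^{\TT'}$ are proper for all $n$ if and only if no resonance, and no $s_a$ with $a\in\bigcup_iA_i$, vanishes on $\operatorname{Lie}\TT'$.
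\end{theorem}

Now add $m$ \emph{probe} branes on a plane $C$ and translate their parameters by $x$. Theorem \ref{thm:compact} restricts the poles in $x$ of the enlarged correlator $\langle f\rangle_n$. Its expansion at $x=\infty$ involves only the original correlators, so we obtain linear relations among them. These are the Dyson--Schwinger equations, written out in Definition \ref{def:DS}.

\begin{theorem}\label{thm:DS}
For every $\vec r$, the correlators form the unique solution of the Dyson--Schwinger equations with $\langle1\rangle_0=1$. For uniqueness it is enough to use the planes $C=\overline{A_i}$, and either only the equations with $f=1$ or only those with $m=1$.
\end{theorem}

When all branes lie on $\C^2_{12}$, the equations with $C=\{3,4\}$ and $f=1$ are those of \cite[Sect.~2.8]{AKL}. They therefore determine \eqref{eqn:N2}, with all tautological insertions, in every rank.

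\subsection{Residues}

For a resonance \eqref{eqn:res}, let $\bla^\omega$ be the fixed point with a $k\times l$ rectangle on brane $i$ and empty partitions elsewhere. The fibre of $\cV$ there is
\[
R_\omega=w_i\frac{(1-t_a^k)(1-t_b^l)}{(1-t_a)(1-t_b)}.
\]
Its contribution $\sfz(\bla^\omega)$ to $\sfZ$ is an explicit product of linear forms and their inverses (Lemma \ref{lem:weights}). Define $v^\omega$ by
\[
v_i^\omega=v_i+ls_b,\qquad v_j^\omega=v_j-ls_c,\qquad v_h^\omega=v_h\quad(h\neq i,j).
\]
Our main result is the following.

\begin{theorem}\label{thm:res}
For every $\vec r$ and $f$, the function $\sfC\langle f\rangle_n$ of $v$ has only simple poles, and they lie along resonances of size at most $n$. The restriction $\sfr_\omega=(\omega\,\sfz(\bla^\omega))|_{\omega=0}$ is finite and nonzero, and on the hyperplane $\omega=0$ we have
\begin{equation}\label{eqn:main}
\omega\,\langle f\rangle_n=\sfr_\omega\,\big\langle f(R_\omega+\cV)\big\rangle_{n-|\omega|}(v^\omega).
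\end{equation}
Likewise, the poles of $\sfC^K\sfZ^K$ on the framing torus are simple and lie along the divisors $e^\omega=1$. On such a divisor
\[
(1-e^\omega)\,\sfZ^K=q^{|\omega|}\,(1-e^\omega)\,\sfz^K(\bla^\omega)\,\sfZ^K(v^\omega),
\]
where $\sfz^K$ denotes the K-theoretic contribution.
\end{theorem}

In \eqref{eqn:main}, the substitution $v\mapsto v^\omega$ applies to the functional $\langle-\rangle$ and not to $R_\omega$. The theorem computes all correlators by induction on $r$ and $n$ (Corollary \ref{cor:rec}). If brane $r$ is not crossed with another brane, the recursion involves only partition functions:
\begin{equation}\label{eqn:rec}
\sfZ(v_1,\ldots,v_r)=\sfZ_{A_r}\,\sfZ(v_1,\ldots,v_{r-1})+\sum_\omega\frac{q^{|\omega|}}{\omega}\Big(\sfr_\omega\,\sfZ(v^\omega)\Big)\Big|_{\omega=0}.
\end{equation}
Here $\omega$ runs over the resonances involving $v_r$, and the restriction eliminates $v_r$.

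For a single plane, the cohomological residue formula is due to Sysoeva--Bykov \cite{SB}, who prove it by matching families of Young diagrams. Our proof uses a single fixed point. Its key step was suggested by the way dominant monomials determine $q$-characters in Frenkel--Mukhin \cite{FM}. Since $f$ is arbitrary, \eqref{eqn:main} can also be read as a quadratic relation between the D4 $qq$-characters of Kimura--Noshita \cite{KN}. They treat crossed pairs, and the complete set of relations is left open in \cite[Sect.~6.2.5]{Nos}.

We give three applications. The first concerns Nekrasov's assertion that the suitably normalized origami partition function is entire in the framing parameters \cite{Nek3}. Fix $s_1,\ldots,s_4\in\C^*$ with sum zero and $s_a/s_b\notin\mathbb R$ for $a\neq b$. For each ordered pair $i,j$ which is not crossed, let $\Delta_{ij}$ be an entire function with simple zeros at the points $ks_a+ls_c$ of \eqref{eqn:res}, for example a reciprocal gamma or double gamma function.

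\begin{theorem}\label{thm:entire}
For every $\vec r$, the series $\sfC\prod_{i,j}\Delta_{ij}(v_j-v_i)\cdot\sfZ$ converges locally uniformly to a holomorphic function on $\C^r\times\{|q|<1\}$.
\end{theorem}

Convergence of \eqref{eqn:N2} on the unit disc is due to Le Floch \cite{LF}. Next, put $\theta(z)=\prod_{n\geq0}(1-q^nz)(1-q^{n+1}/z)$ and
\[
\vartheta(x)=\sin(\pi x)\prod_{n>0}\frac{(1-q^ne^{2\pi ix})(1-q^ne^{-2\pi ix})}{(1-q^n)^2}.
\]

\begin{theorem}\label{thm:folded}
Let $r=2$, $A_1=\{1,2\}$ and $A_2=\{1,3\}$. Put $t=t_1$, $p=t_2t_3$ and $u=w_2/(t_3w_1)$. As power series in $q$ and $u$,
\[
\sfZ^K=\sfZ^K_{12}\,\sfZ^K_{13}\,\Exp\Big(-\frac{1-pt}{1-t}\,u\Big)\sum_{j\geq0}u^j\prod_{i=1}^j\frac{\theta(pt^i)}{\theta(t^i)},
\]
where $\Exp$ is the plethystic exponential. Put $\kappa=(s_2+s_3)/s_1$ and $\alpha=(v_2-v_1-s_3)/s_1$. For $\operatorname{Re}\kappa>-1$ we have
\[
\sfZ=\sfZ_{12}\,\sfZ_{13}\,\frac{\int_0^1e^{\pi i(2\alpha+\kappa)x}\,\vartheta(x)^\kappa\,dx}{\int_0^1e^{\pi i(2\alpha+\kappa)x}\sin(\pi x)^\kappa\,dx}.
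\]
\end{theorem}

The first formula has the shape of the M-string expansion for parallel branes \cite{HIKLV}. The second specializes to theta functions of the root lattices $A_{\kappa-1}$. In particular, it proves the eta quotient formula conjectured in \cite[Sect.~2.7.2]{AKL} (Corollary \ref{cor:eta}).

Finally, the partition function of two crossed branes factorizes \cite[Thm.~1.2]{AKL}. In higher rank, a finite sum of products takes the place of this factorization.

\begin{theorem}\label{thm:crossed}
Suppose that $r_A=0$ except for $r_{12}$ and $r_{34}$. Let $v$ and $v'$ be the parameters on the two planes, and put $N=\binom{r_{12}+r_{34}}{r_{12}}$. Then
\[
\sfC\,\sfZ=\sum_{\nu=1}^NF_\nu(v)\,G_\nu(v')
\]
for some $F_\nu\in\Bbbk(v)[\![q]\!]$ and $G_\nu\in\Bbbk(v')[\![q]\!]$. There is no such expression with fewer terms.
\end{theorem}

\section{Dyson--Schwinger equations}

\subsection{Fixed point contributions}

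In this section, we write the contribution of a fixed point as a product over pairs of branes.

For a virtual character $\chi=\sum n_\xi e^\xi$, put
\[
\chi^*=\sum n_\xi e^{-\xi},\qquad e(\chi)=\prod\xi^{n_\xi},\qquad[\chi]=\prod(e^{\xi/2}-e^{-\xi/2})^{n_\xi}.
\]
If $\chi$ has rank zero, then $e(\chi^*)=e(\chi)$ and $[\chi^*]=[\chi]$. We write $\chi\geq0$ if all $n_\xi\geq0$. Let $P_A=\prod_{a\in A}(1-t_a)$ and $P=P_AP_{\overline A}=P^*$. Set
\[
\cN_i=P_{\overline{A_i}}\,w_i,\qquad\cN=\sum_i\cN_i,\qquad
S_A(x)=e(-P_{\overline A}\,e^x)=\frac{(x+s_c)(x+s_d)}{x(x+s_c+s_d)},
\]
where $\overline A=\{c,d\}$.

The fixed points are the tuples of partitions $\bla=(\lambda_i)$ of total size $n$. The fibre of $\cV$ is $K_{\bla}=\sum K_i$, where $K_i=w_i\sum_{(x,y)\in\lambda_i}t_a^xt_b^y$ for $A_i=\{a<b\}$ and $\lambda_i\subset\Z_{\geq0}^2$. Define
\begin{align*}
T_{ij}&=w_iK_j^*+t_{A_i}w_j^{-1}K_i-P_{A_i}K_iK_j^*,\\
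\sfv_{\bla}&=\sum_{A_i=A_j}(1-t_{\min\overline{A_i}})T_{ij}+\sum_{A_i\neq A_j}\cN_iK_j^*-\sum_{A_i<A_j}PK_iK_j^*,
\end{align*}
where the sums are over ordered pairs $(i,j)$ and planes are ordered lexicographically. By \cite[Thm.~1.1, Sect.~2.6]{AKL}, the point $\bla$ contributes $\sfz(\bla)=e(-\sfv_{\bla})$ to $\sfZ$ and $\sfz^K(\bla)=[-\sfv_{\bla}]$ to $\sfZ^K$. Virtual localization therefore gives
\[
\langle f\rangle_n=\sum_{|\bla|=n}\sfz(\bla)f(K_{\bla}).
\]

The interaction of two groups of branes is
\[
\Phi(\cN,K;\cN',K')=e\big(-\cN K'^*-\cN'K^*+PKK'^*\big).
\]
It is symmetric in the two groups, multiplicative in each of them, and satisfies
\begin{equation}\label{eqn:shift}
\Phi(\cN,R+K;\cN',K')=e(-\cN'R^*)\,\Phi(\cN-PR,K;\cN',K').
\end{equation}
For a box of a partition on $A=\{a<b\}$, let $\operatorname{leg}$ and $\operatorname{arm}$ count the boxes beyond it in the directions $a$ and $b$. Put $h(\square)=(\operatorname{leg}+1)s_a-\operatorname{arm}\cdot s_b$.

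\begin{lemma}\label{lem:weights}
We have
\[
\sfz(\bla)=\prod_i\prod_{\square\in\lambda_i}S_{A_i}(h(\square))\cdot\prod_{i<j}\Phi(\cN_i,K_i;\cN_j,K_j),
\]
and the same holds for $\sfz^K$ with $[-]$ in place of $e(-)$. Moreover,
\[
\sfv_{\bla}+\sfv_{\bla}^*=\cN K_{\bla}^*+\cN^*K_{\bla}-PK_{\bla}K_{\bla}^*.
\]
\end{lemma}

\begin{proof}
None of the claims is affected if a rank zero summand of $\sfv_{\bla}$ is dualized. Let $A_i=A_j=A$ and $c\in\overline A$. Then
\[
T_{ji}^*=t_A^{-1}T_{ij},\qquad(1-t_c)+(1-t_c^{-1})t_A^{-1}=P_{\overline A}.
\]
Hence $(1-t_c)T_{ij}$ plus the dual of $(1-t_c)T_{ji}$ equals
\[
P_{\overline A}T_{ij}=\cN_iK_j^*+\cN_j^*K_i-PK_iK_j^*.
\]
This gives the last claim and the factors with $i\neq j$. For $i=j$, use the standard formula $T_{ii}=\sum_\square(e^{h(\square)}+t_Ae^{-h(\square)})$ \cite[Ch.~5]{Nak} and dualize $(1-t_c)t_Ae^{-h(\square)}$.
\end{proof}

Each factor $\Phi$ tends to $1$ as $v_i-v_j\to\infty$. In K-theory it tends to $1$ as $w_i/w_j\to0,\infty$, because each of its three characters has rank zero and trivial determinant.

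\subsection{Compactness}

In this section, we prove Theorem \ref{thm:compact} and bound the poles of the correlators.

\begin{lemma}\label{lem:nil}
If a point of $M_{Q_4}(\vec r,n)$ satisfies $\gamma_\omega=0$ for all $|\omega|\leq n$, then all $J_i$ vanish.
\end{lemma}

\begin{proof}
We first show that $J_jWI_i=0$ for all $i\neq j$ and all words $W$ in the $B_a$, by induction on the length $L$ of $W$. Exchanging two adjacent letters changes $J_jWI_i$ by terms $\pm(J_jW'I_h)(J_hW''I_i)$ with shorter words. These vanish, since $h\neq j$ or $h\neq i$. So the letters of $W$ can be permuted freely. By \eqref{eqn:ADHM}, $J_jWI_i$ vanishes if $W$ contains a letter outside $A_i\cap A_j$, or if $i,j$ are crossed. Otherwise it equals some $\gamma_\omega$ with $k+l-2=L$.

Suppose one of these is nonzero. For the given $i,j,L$, choose it with $k$ minimal. Order the pairs $(x,y)$ with $0\leq x<k$, $0\leq y<l$ first by $x+y$ and then by $x$. The number
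\[
J_jB_a^{k-1-x'}B_b^{l-1-y'}\cdot B_a^xB_b^yI_i
\]
vanishes for $(x,y)<(x',y')$ and equals $\gamma_\omega$ for $(x,y)=(x',y')$. So the $kl$ vectors $B_a^xB_b^yI_i$ are linearly independent. Thus $|\omega|\leq n$, which is a contradiction.

It follows that $J_j$ vanishes on $V_i=\C\langle B_1,\ldots,B_4\rangle I_i$ for $j\neq i$. For $c\notin A_i$, the operator $B_c$ commutes on $V_i$ with all $B_a$ and kills $I_i$, so it is zero on $V_i$. Thus $V_i$ is a stable representation of the ordinary ADHM quiver of rank one. By \cite[Prop.~2.8]{Nak}, $J_i$ also vanishes on $V_i$. Finally, $V=\sum V_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The morphism from $M_{Q_4}(\vec r,n)$ to the affine quotient of the space of all representations is projective \cite[Sect.~2.1]{AKL}. Let $X$ be its reduced image. Simultaneous scaling of $B,I,J$ makes $\C[X]$ a positively graded ring. It is generated by the functions $\tr W$ and $J_jWI_i$ \cite{LP}. On $\pi^{-1}(0)$, the $J_i$ vanish by Lemma \ref{lem:nil}, so the $B_a$ commute, and they are nilpotent. Hence all generators of positive degree vanish there. The components of $\pi$ are thus homogeneous functions on $X$ whose only common zero is the vertex. So $\C[X]$ is finite over the subring which they generate, and $\pi$ is proper.

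If $a\notin\bigcup A_i$, then $B_a$ commutes with all $B_b$ and kills all $I_i$, so $B_a=0$. Under the stated condition on $\TT'$, the remaining components of $\pi$ have nonzero $\TT'$-weight. The fixed locus is then a closed subset of $\pi^{-1}(0)$, hence proper.

Conversely, suppose that $s_a$ vanishes on $\operatorname{Lie}\TT'$ and $a\in A_i$. For $n=1$, the representations with $I_i=1$, $B_a\in\C$ and all other maps zero are fixed. So $\tr B_a$ takes infinitely many values on the fixed locus, which cannot be proper. Suppose instead that $\omega$ vanishes on $\operatorname{Lie}\TT'$, and take $n=|\omega|$. If the $\TT'$-fixed locus were proper, then so would be the fixed locus of the torus $\ker e^\omega$. By \cite[Sect.~2.8]{AKL}, $\sfC\langle1\rangle_n$ would then have no pole along $\omega=0$. This contradicts Theorem \ref{thm:res}, whose proof uses only the properness of $\pi$.
\end{proof}

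\begin{corollary}\label{cor:poles}
For $f$ with rational coefficients,
\[
(s_1s_2s_3s_4)^n\prod_{|\omega|\leq n}\omega\cdot\sfC\,\langle f\rangle_n\in\Q[s,v].
\]
\end{corollary}

\begin{proof}
The class $\pi_*(f(\cV)\cap[M_{Q_4}(\vec r,n)]^{\vir})$ lies in the equivariant Chow group of a representation of $\TT$. It is therefore a polynomial multiple of the fundamental class. The localized integral of the fundamental class is the inverse of the product of the weights, which are $-ks_a$ and $\omega$.
\end{proof}

Distinct resonances are not proportional, so these poles in $v$ are simple.

\subsection{The equations}

Let $\FF\supset\Bbbk$ be a field containing elements $v_1,\ldots,v_r$. Unless stated otherwise, the $v_i$ are independent variables and $\FF=\Bbbk(v)$. Put $\Lambda_n=\FF[\phi_1,\ldots,\phi_n]^{S_n}$ and $\cV=\sum e^{\phi_h}$. A \emph{system} is a sequence $\sfL$ of linear maps $\sfL_n\colon\Lambda_n\to\FF$, $n\geq0$.

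Fix a plane $C$ and $m\geq1$ probe branes on it, with parameters $x+y_1,\ldots,x+y_m$. Put $\cN^{\pr}=P_{\overline C}\sum_\beta e^{x+y_\beta}$. For $f\in\Lambda_n$, define
\[
\sfX^{C,m}_n(\sfL,f)=\sum_{|\bmu|\leq n}\sfz(\bmu)\,\sfL_{n-|\bmu|}\Big(\Phi(\cN,\cV;\cN^{\pr},K_{\bmu})\,f(\cV+K_{\bmu})\Big).
\]
Here $\bmu$ runs over $m$-tuples of partitions on the probes, and $\sfz(\bmu)\in\Bbbk(y)$ is the product of Lemma \ref{lem:weights} for the probes alone. We expand $\Phi$ in $x^{-1}$. The coefficients are polynomials in $s,v,y,\phi$, so $\sfX^{C,m}_n(\sfL,f)\in\FF(y)(\!(x^{-1})\!)$.

Consider a single probe with parameter $x$. Let $D^C_M(x)$ be the monic polynomial proportional to the product of all resonances of size at most $M$ between the probe and the branes $1,\ldots,r$, and of the factors $x-v_i-s_C$ with $A_i=\overline C$.

\begin{definition}\label{def:DS}
The \emph{Dyson--Schwinger equations} for a system $\sfL$ are
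\begin{equation}\label{eqn:DS}
[x^{-k}]\Big(\prod_{\beta=1}^mD^C_n(x+y_\beta)\cdot\sfX^{C,m}_n(\sfL,f)\Big)=0
\end{equation}
for all $k>0$ and all $C,m,n,f$, where $[x^{-k}]$ extracts a coefficient. For $m=1$ we set $y_1=0$.
\end{definition}

\begin{example}
Let all branes lie on $\C^2_{12}$ and let $C=\{3,4\}$. Then $D^C_n(x)=\prod_i(x-v_i-s_C)$ does not depend on $n$, and the product in \eqref{eqn:DS} is the factor $\pm\sfC$ for crossed instantons of ranks $(r,m)$. For $f=1$ we recover the relations of \cite[Sect.~2.8]{AKL} among the integrals $\int_{M_{Q_2}(r,n)}e(T\otimes e^{-s_3})g(\cV)$.
\end{example}

\subsection{Proof of Theorem \ref{thm:DS}}

We study the first nonzero term of a solution. The next two lemmas hold for arbitrary $\FF$ and $v$. Fix a plane $A=\{a,b\}$, put $C=\overline A$, and let $D\in\FF[x]$ be monic. Write
\[
Y(x)=D(x)\prod_{h=1}^nS_C(x-\phi_h)=\sum_{k\leq\deg D}Y_kx^k,
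\]
and let $\mathfrak I_n(C,D)\subset\Lambda_n$ be the ideal generated by the $Y_k$ with $k<0$.

\begin{lemma}\label{lem:lowest}
Let $\sfL_{n'}=0$ for $n'<n$. Suppose that \eqref{eqn:DS} holds with $D$ in place of $D_n^C$, either for $m=1$ and all $f$, or for $f=1$ and all $m$. Then $\sfL_n$ vanishes on $\mathfrak I_n(C,D)$.
\end{lemma}

\begin{proof}
Only $\bmu=\varnothing$ contributes. So the equations say that $\sfL_n(f\prod_\beta Y(x+y_\beta))$ contains no negative powers of $x$. This proves the first case.

In the second case, consider
\[
G(x_1,\ldots,x_m)=\sum\sfL_n(Y_{k_1}\cdots Y_{k_m})\,x_1^{k_1}\cdots x_m^{k_m}.
\]
The exponents are bounded above, so each homogeneous component $G_d$ is a Laurent polynomial. The expansion of $G_d(x+y_1,\ldots,x+y_m)$ in $\FF[y](\!(x^{-1})\!)$ is homogeneous of degree $d$ in $(x,y)$. Hence each of these expansions is separately a polynomial. Setting $x=0$ shows that $G_d$ is a polynomial. Thus $\sfL_n(Y_{k_1}\cdots Y_{k_m})=0$ whenever $k_1<0$.

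It remains to see that the $Y_k$ generate the algebra $\Lambda_n$. We have $\log S_C(x)=s_as_bx^{-2}+O(x^{-3})$. So the coefficient of $x^{-k-2}$ in $\log(Y/D)$ is $(k+1)s_as_b\sum_h\phi_h^k$ plus a linear combination of lower power sums.
\end{proof}

A geometric point of $\operatorname{Spec}\Lambda_n$ is a character $K\geq0$ of rank $n$ in the group ring of the additive group $\overline\FF$. This ring is a domain. Put $\Pi=t_A\sum_{D(\xi)=0}e^\xi$, counting roots with multiplicity.

\begin{lemma}\label{lem:zeros}
The point $K$ is a zero of $\mathfrak I_n(C,D)$ if and only if $\Pi-P_AK\geq0$. Suppose this holds, and let $\Gamma\subset\overline\FF$ be a subgroup containing $s_a$ and $s_b$. If the part of $\Pi$ in a coset of $\Gamma$ has rank at most one, then the part of $K$ in this coset is zero.
\end{lemma}

\begin{proof}
The point $K$ is a zero exactly when the rational function $Y$ is a polynomial at $K$. The divisor of $Y$ is $t_A^{-1}(\Pi-P_AK)$, which proves the first claim. Now restrict $\Pi$ and $K$ to the coset. The character $P_AK$ has rank zero and first Chern class zero. A character $\geq0$ of rank at most one is determined by these two invariants. So $\Pi-P_AK=\Pi$, and $K=0$.
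\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DS}]
Take $\sfL=\langle-\rangle$. By Lemma \ref{lem:weights}, $\sfX^{C,m}_n(\sfL,f)$ is the expansion at $x=\infty$ of the correlator $\langle f\rangle_n$ of all $r+m$ branes. By Corollary \ref{cor:poles}, it becomes a polynomial in $x$ after multiplication by $\prod_\beta D^C_n(x+y_\beta)$. This proves \eqref{eqn:DS}.

Let $\sfL$ be the difference of two normalized solutions, and suppose that $\sfL_n$ is its first nonzero term. Then $n>0$. By Lemma \ref{lem:lowest}, $\sfL_n$ vanishes on the sum of the ideals $\mathfrak I_n(C,D_n^C)$ for $C=\overline{A_1},\ldots,\overline{A_r}$. This sum is therefore a proper ideal and has a zero $K$. Apply Lemma \ref{lem:zeros} with $\Gamma=\sum_a\Z s_a$. Each $\Pi$ is supported on the distinct cosets $v_i+\Gamma$, hence so is $K$. For $C=\overline{A_i}$, the part of $\Pi$ in $v_i+\Gamma$ is $w_i$. So $K$ has no part in $v_i+\Gamma$ either. Thus $K=0$, contradicting $n>0$.
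\end{proof}

\section{Residues}

\subsection{Two branes}

In this section, we prove \eqref{eqn:main} for $r=2$. On a resonance hyperplane, the ideals above acquire exactly one zero of positive rank, and this zero accounts for the residue.

Let $(i,j)=(1,2)$ in \eqref{eqn:res}, and put $A=A_1$, $C=\overline A$ and $R=R_\omega$. In the folded case, write $C=\{c,d\}$. We have $\sfC=1$. On $\omega=0$, one checks directly that
\begin{equation}\label{eqn:reflect}
\cN(v)-PR=\cN(v^\omega),\qquad v_2^\omega-v_1^\omega=ks_a-ls_b.
\end{equation}
By the second identity, no resonance vanishes at $v^\omega$. Corollary \ref{cor:poles} therefore allows us to define two systems over $\FF=\Bbbk(v_1)$ by
\[
\rho_n(f)=\big(\omega\langle f\rangle_n\big)\big|_{\omega=0},\qquad
\sigma_n(f)=\big\langle f(R+\cV)\big\rangle_{n-kl}(v^\omega)\big|_{\omega=0},
\]
where $\sigma_n=0$ for $n<kl$.

\begin{proposition}\label{prop:two}
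The quantity $\sfr_\omega$ is finite and nonzero, and $\rho=\sfr_\omega\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weights}, $\sfz(\bla^\omega)$ is a nonzero element of $\Bbbk$ times $e(-\cN_2R^*)$. Exactly one weight of $\cN_2R^*$ vanishes on $\omega=0$, namely $\omega$ itself, and it has coefficient one. This proves the first claim.

From now on, $v_2=v_1+ks_a+ls_c\in\FF$. Call a system a \emph{weak solution} if, for each $n$, it satisfies \eqref{eqn:DS} for our $C$, for $m=1$ and all $f$, with $D^C_n$ replaced by $D^C_M$ for all large $M$. Weak solutions form a vector space. The character $\Pi_M$ attached to $D^C_M$ is
\[
\Pi_M(v)=\begin{cases}
w_1+w_2&\text{(parallel)},\\[2pt]
w_1+w_2\sum_{h=0}^{M-1}t_c^h+w_2t_b\sum_{h=1}^Mt_c^{-h}&\text{(folded)}.
\end{cases}
\]

\emph{Step 1: $\rho$ and $\sigma$ are weak solutions.} For $\rho$, multiply the equations \eqref{eqn:DS} for generic $v$ by $\omega$ and set $\omega=0$. For $\sigma$, the identities \eqref{eqn:shift} and \eqref{eqn:reflect} give
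\[
\sfX^{C,1}_n(\sigma,f)=e(-\cN^{\pr}R^*)\cdot\sfX^{C,1}_{n-kl}\big(\langle-\rangle,f(R+\cV)\big)(v^\omega).
\]
By Theorem \ref{thm:DS}, specialized to $v^\omega$, the second factor is a polynomial divided by $D^C_{M-1}(x)(v^\omega)$ for large $M$. The first factor has divisor $-t_A^{-1}P_AR$. So it suffices to show that
\[
\Pi_M(v)-P_AR\geq\Pi_{M-1}(v^\omega).
\]
In the parallel case, both sides equal $w_1t_b^l+w_1t_a^k$. In the folded case, the left side is
\[
w_1t_b+w_2t_c^{-1}\Big(\sum_{h=0}^Mt_c^h+t_b\sum_{h=1}^{M-1}t_c^{-h}\Big),
\]
which contains the right side.

\emph{Step 2: the only possible zeros of the ideals $\mathfrak I_n(C,D^C_M)$ are $K=0$ and $K=R$.} Apply Lemma \ref{lem:zeros} with $\Gamma=\Z s_a+\Z s_b$. In both cases, the part of $\Pi_M$ in $v_1+\Gamma$ is $w_1(1+t_a^kt_b^l)$, and every other coset contains at most one term. So a zero $K$ lies in $w_1\Z[t_a^{\pm1},t_b^{\pm1}]$, and
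\[
1+t_a^kt_b^l-P_AK/w_1
\]
is a sum of two monomials. Setting $t_a=1$ or $t_b=1$ shows that this sum is $1+t_a^kt_b^l$ or $t_a^k+t_b^l$. These give $K=0$ and $K=R$. By Lemma \ref{lem:lowest}, the first nonzero term of a weak solution therefore has index $0$ or $kl$.

\emph{Step 3: comparison at $n=kl$.} Since $\rho_0=0$, we have $\rho_n=0$ for $n<kl$. Moreover, $\rho_{kl}$ vanishes on a power of the maximal ideal of $R$. The only fixed point with $K_{\bla}|_{\omega=0}=R$ is $\bla^\omega$. Indeed, $w_2$ does not occur in $R$, so $\lambda_2$ must be empty. Choose $g\in\Lambda_{kl}$ which equals $1$ to high order at $R$ and vanishes to high order at the other points $K_{\bla}|_{\omega=0}$. Then $\rho_{kl}(f)=\rho_{kl}(fg)$, and only $\bla^\omega$ contributes to the right side. Hence
\[
\rho_{kl}(f)=\sfr_\omega f(R)=\sfr_\omega\sigma_{kl}(f).
\]
The weak solution $\rho-\sfr_\omega\sigma$ vanishes for $n\leq kl$, so it is zero by Step 2.
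\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}

We now add the remaining branes, and then pass to K-theory. Both steps amount to a choice of insertion in Proposition \ref{prop:two}.

\begin{proof}[Proof of Theorem \ref{thm:res}]
The statement on poles is Corollary \ref{cor:poles}. Let $\cO$ be the local ring of $\Bbbk[v]$ at $(\omega)$. By linearity, Proposition \ref{prop:two} says that for the two branes $i,j$ and any $f$ with coefficients in $\cO$, both sides of \eqref{eqn:main} are regular along $\omega=0$ and agree there. Both sides are fixed point sums. They depend only on the values of $f$ at the finitely many $\cO$-points $K_{\bla}$ and $R_\omega+K_{\bla}(v^\omega)$. Suppose a symmetric polynomial $g$ takes unit values $g_\nu$ at these points. Since $\prod_\nu(g-g_\nu)$ vanishes at all of them, $1/g$ agrees there with a polynomial in $g$ over $\cO$. So the two-brane statement also holds for $f/g$.

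Fix partitions $\bmu$ on the other branes, and put $\cN'=\sum_{h\neq i,j}\cN_h$. We apply the two-brane statement, for instanton number $n-|\bmu|$, to
\[
\sfz(\bmu)\,\Phi(\cN_i+\cN_j,\cV;\cN',K_{\bmu})\,f(\cV+K_{\bmu}).
\]
This is allowed, because every linear factor of $\Phi$ involves some $v_h$ with $h\neq i,j$. By \eqref{eqn:shift} and \eqref{eqn:reflect}, replacing $\cV$ by $R_\omega+\cV$ turns $\Phi$ into $e(-\cN'R_\omega^*)$ times the interaction at $v^\omega$, up to a scalar in $1+\omega\cO$. The unit $e(-\cN'R_\omega^*)$ is exactly the contribution of the other branes to $\sfz(\bla^\omega)$. Summing over $\bmu$ and using Lemma \ref{lem:weights} proves \eqref{eqn:main}.

For K-theory, let $\widehat A$ be the multiplicative class of $\xi/(e^{\xi/2}-e^{-\xi/2})$. It is invariant under duals, and $[-\chi]=e(-\chi)\widehat A(\chi)$. Expand the coefficient $\sfZ^K_n$ of $q^n$ as a series of homogeneous rational functions of $s$ and $v$. By Lemma \ref{lem:weights},
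\[
\sfZ^K_n=\big\langle\widehat A(\cN\cV^*-\tfrac12P\cV\cV^*)\big\rangle_n.
\]
Replacing $\cV$ by $R_\omega+\cV$ turns this insertion into
\[
\widehat A(\cN R_\omega^*-\tfrac12PR_\omega R_\omega^*)\cdot\widehat A\big((\cN-PR_\omega)\cV^*-\tfrac12P\cV\cV^*\big).
\]
The first factor is $\sfz^K(\bla^\omega)/\sfz(\bla^\omega)$. On $\omega=0$, the second is the insertion at $v^\omega$. Applying the cohomological result in each degree proves the K-theoretic claims for the expansions.

Finally, the denominator of $\sfZ^K_n$ is a product of factors $1-e^\xi$. Those which involve the framing have $\xi\in v_h-v_{h'}+\sum\Z s_a$, so they define subtori. Taking the leading polar coefficient along such a subtorus commutes with the expansion, and a nonzero rational function has a nonzero expansion. So the claims hold for $\sfZ_n^K$ itself.
\end{proof}

\begin{corollary}\label{cor:rec}
Let $\langle-\rangle'$ denote the correlators of the first $r-1$ branes. Then
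\[
\sfC\langle f\rangle_n=\Big(\sfC\,\sfX_n^{A_r,1}(\langle-\rangle',f)\big|_{x=v_r}\Big)_+
+\sum_\omega\frac1\omega\Big(\sfC\,\sfr_\omega\big\langle f(R_\omega+\cV)\big\rangle_{n-|\omega|}(v^\omega)\Big)\Big|_{\omega=0}.
\]
Here $(-)_+$ is the polynomial part in $v_r$, the sum is over resonances of size at most $n$ involving $v_r$, and the restriction eliminates $v_r$. If brane $r$ is not crossed with another brane, then \eqref{eqn:rec} holds.
\end{corollary}

\begin{proof}
This is the partial fraction decomposition in $v_r$. In the last case $\sfC$ does not involve $v_r$, and $\sfZ$ tends to $\sfZ_{A_r}\sfZ(v_1,\ldots,v_{r-1})$ as $v_r\to\infty$ by Lemma \ref{lem:weights}.
\end{proof}

\begin{example}
In the setting of Theorem \ref{thm:folded}, the resonances of size one are $s_1(\alpha-1)$ and $-s_1(\alpha+\kappa+1)$. Both have $\sfr_\omega=-s_1\kappa(\kappa+1)$. Hence
\[
\frac{\sfZ}{\sfZ_{12}\sfZ_{13}}=1+\kappa(\kappa+1)\Big(\frac1{\alpha+\kappa+1}-\frac1{\alpha-1}\Big)q+O(q^2).
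\]
\end{example}

\subsection{Convergence}

The poles of the individual fixed point contributions can be dense in $\C^r$. Since they cancel, it is enough to estimate the sum on well-chosen circles.

\begin{proof}[Proof of Theorem \ref{thm:entire}]
Let $E_n(v)$ be the coefficient of $q^n$ in the series. It is entire by Corollary \ref{cor:poles}. We show that $|E_n(v)|\leq e^{O(\sqrt n\log n)}$, uniformly for $v$ in a compact set.

Consider the line $v+\zeta\cdot(1,2,\ldots,r)$. For $|\bla|=n$, all linear factors of the interactions have the form $v_i-v_j+\sum m_as_a$ with $i\neq j$ and $|m_a|\leq n+2$. These vanish at $O(n^4)$ values of $\zeta$. So there is a circle $|\zeta|=\varrho$, with $1\leq\varrho\leq2$, on which they all have modulus at least $cn^{-4}$, for a constant $c>0$. By the maximum principle, it suffices to bound $E_n$ on this circle. As there are $e^{O(\sqrt n)}$ fixed points, it suffices to bound each $\sfz(\bla)$.

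We have $S_A(z)=1+O(z^{-2})$, and each $\Z s_a+\Z s_b$ is a lattice in $\C$. For a box of hook length $H$, both $|h(\square)|$ and $|h(\square)-s_A|$ are at least a constant times $H$. So $|S_A(h(\square))|\leq e^{O(H^{-2})}$. The boxes with a given hook length form an antichain, so there are at most $\sqrt{2n}$ of them. The first product in Lemma \ref{lem:weights} is therefore at most $e^{O(\sqrt n)}$.

For the interactions, write
\[
\Phi(\cN_i,K_i;\cN_j,K_j)=e(-\cN_iK_j^*)\,e\big(-P_{\overline{A_j}}(w_j-P_{A_j}K_j)K_i^*\big).
\]
The character $w_j-P_{A_j}K_j$ has one term for each addable or removable box of $\lambda_j$, hence $O(\sqrt n)$ terms. So $\Phi$ is a product of $O(\sqrt n)$ expressions $\prod_{z\in\Sigma}S_A(z)^{\pm1}$, where $\Sigma$ is a set of at most $n$ points in a translate of one of the lattices. In a large fixed disc, $\Sigma$ has boundedly many points, and each of them satisfies $\log|S_A(z)|=O(\log n)$ by the choice of circle. The points outside the disc contribute $O(\sum|z|^{-2})=O(\log n)$ to the logarithm. Hence $|\Phi|\leq e^{O(\sqrt n\log n)}$.
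\end{proof}

\subsection{Folded instantons}

In this section, we prove Theorem \ref{thm:folded} by exhibiting a series with the residues prescribed by Theorem \ref{thm:res}.

Let $(u;t)_m$, $m\in\Z$, be the usual Pochhammer symbol, so that $(u;t)_0=1$ and $(u;t)_{m+1}=(1-ut^m)(u;t)_m$. Define a linear functional on Laurent polynomials in $z$, and a $q$-series of such polynomials, by
\[
\cI_u(z^m)=\frac{(u;t)_m}{(upt;t)_m},\qquad
G(z)=\Exp\Big(\frac q{1-q}\cdot\frac{1-p}{1-t}\big(t(1-z)+p^{-1}(1-z^{-1})\big)\Big).
\]
Put $F(u)=\cI_u(G)$. We have $\cI_{1/(pu)}(z^m)=\cI_u((ptz)^{-m})$ and $G(1/(ptz))=G(z)$. Hence
\begin{equation}\label{eqn:sym}
F(1/(pu))=F(u).
\end{equation}
The coefficients of $F$ are rational in $u$ and bounded at infinity. Their poles are simple and lie at $u=t^k$ and $u=t^{-k}/p$ for $k\geq1$. Also $F(0)=G(1)=1$.

\begin{lemma}\label{lem:F}
For $k\geq1$, put $c_k=\Res_{u=t^k}\cI_u(z^{-k})$. Then
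\[
\Res_{u=t^k}F=q^k\,c_k\,\frac{(1/p;t)_k}{(t;t)_k}\,F(t^k/p).
\]
\end{lemma}

\begin{proof}
For $j\geq0$, the ratio $\cI_u(z^{m-j})/\cI_u(z^m)$ at $u=t^{-m}$ equals
\[
a_j=\prod_{i=1}^j\frac{1-pt^{1-i}}{1-t^{-i}}=(pt)^j\frac{(1/p;t)_j}{(t;t)_j}.
\]
By the $t$-binomial theorem,
\[
H(z):=G(z)\sum_{j\geq0}a_jz^j=\Exp\Big(\frac{1-p}{1-t}\cdot\frac{q(t+p^{-1})-tz-q/(pz)}{1-q}\Big).
\]
This is a power series in $z$ and $q/z$, and it is invariant under $z\mapsto q/(ptz)$. Writing $H=\sum H_mz^m$, we get $H_{-k}=(q/(pt))^kH_k$.

The function $\cI_u(z^m)$ has a pole at $u=t^k$ only for $m\leq-k$. So $\Res_{u=t^k}F=c_kH_{-k}$. At $u=t^{-k}$, it vanishes for $m>k$ and equals $1/a_k$ for $m=k$. So $F(t^{-k})=H_k/a_k$. Finally, $F(t^{-k})=F(t^k/p)$ by \eqref{eqn:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:folded}]
The resonances of the ordered pair $(1,2)$ are $e^\omega=ut^{-k}$, and $v\mapsto v^\omega$ sends $u$ to $u/p$. By Lemma \ref{lem:weights},
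\[
\sfz^K(\bla^\omega)=\prod_{i=1}^k\frac{[t^it_3]\,[ut^{1-i}t_3t_4]}{[t^it_3t_4]\,[ut^{1-i}t_3]}\cdot\prod_{i=1}^k\frac{[t^{i-1}/p]\,[upt^{1-i}]}{[t^i]\,[ut^{-i}]}.
\]
The first product is $1$ at $u=t^k$. The second is $\cI_u(z^{-k})(1/p;t)_k/(t;t)_k$. By Theorem \ref{thm:res} and Lemma \ref{lem:F}, the series $\sfZ^K/(\sfZ^K_{12}\sfZ^K_{13})$ and $F$ satisfy the same residue relation at $u=t^k$. Exchanging the two branes, together with $t_2\leftrightarrow t_3$, fixes $t$ and $p$ and sends $u$ to $1/(pu)$. By \eqref{eqn:sym}, the two series also satisfy the same relation at $u=t^{-k}/p$.

Both series have coefficients bounded at $u=\infty$, and both equal $1$ at $u=0$. The lowest nonzero coefficient of their difference would have no poles on $\mathbb P^1$ and would vanish at $0$. So $\sfZ^K=\sfZ^K_{12}\sfZ^K_{13}F$. The first formula now follows from the identities
\begin{align*}
\cI_u(g)&=\Exp\Big(-\frac{1-pt}{1-t}u\Big)\sum_{j\geq0}u^j\frac{(pt;t)_j}{(t;t)_j}g(t^j),\\
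\frac{(pt;t)_j}{(t;t)_j}G(t^j)&=\prod_{i=1}^j\frac{\theta(pt^i)}{\theta(t^i)}.
\end{align*}
The first of these is the $t$-binomial theorem for $g=z^m$, and the second follows from the definition of $G$.

The series $\sfZ$ is the limit of $\sfZ^K$ when $s$ and $v$ are scaled to zero. Here $p=t^\kappa$, $u=t^\alpha$ and $t\to1$, so
\[
\cI_u(z^m)\to\frac{(\alpha)_m}{(\alpha+\kappa+1)_m},\qquad
G(e^{2\pi ix})\to\Big(\frac{\vartheta(x)}{\sin\pi x}\Big)^\kappa,
\]
where $(\alpha)_m=\Gamma(\alpha+m)/\Gamma(\alpha)$. Cauchy's beta integral states that
\[
\int_0^1e^{\pi i\nu x}\sin(\pi x)^\kappa\,dx=\frac{2^{-\kappa}e^{\pi i\nu/2}\,\Gamma(\kappa+1)}{\Gamma(1+\frac{\kappa+\nu}2)\,\Gamma(1+\frac{\kappa-\nu}2)}.
\]
The ratio of its values at $\nu=2\alpha+\kappa+2m$ and $\nu=2\alpha+\kappa$ is $(\alpha)_m/(\alpha+\kappa+1)_m$. This proves the second formula.
\end{proof}

\begin{corollary}\label{cor:eta}
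Let $\kappa$ be a positive integer and $\alpha=-j$ for an integer $0\leq j\leq\kappa$. Then
\[
\sfZ=\frac{\sfZ_{12}\,\sfZ_{13}}{\binom\kappa j\,\overline\eta(q)^{3\kappa}}\sum_{\substack{m\in\Z^\kappa\\ m_1+\cdots+m_\kappa=j}}q^{\sum_im_i(m_i-1)/2}.
\]
In particular, for $s_1=s_2=s_3$ and $v_1=v_2$ we have
\[
\overline\eta(q)^8\,\sfZ=\frac{\eta(q^4)^2}{\eta(q^2)\,\eta(q)^6},\qquad\eta(q)=q^{1/24}\,\overline\eta(q).
\]
\end{corollary}

\begin{proof}
No resonance vanishes at these parameters. Up to a common constant, the two integrals of Theorem \ref{thm:folded} extract the coefficient of $z^j$ from $\overline\eta(q)^{-2\kappa}\theta(z)^\kappa$ and from $(1-z)^\kappa$. Now use the triple product identity $\overline\eta(q)\theta(z)=\sum_m(-z)^mq^{m(m-1)/2}$. The special case has $\kappa=2$, $j=1$ and $\sfZ_{12}=\sfZ_{13}=\overline\eta(q)^{-4}$. It follows from Gauss's identity $\sum_{m\geq0}q^{m(m+1)}=\overline\eta(q^4)^2/\overline\eta(q^2)$.
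\end{proof}

The last formula was checked modulo $q^5$ in \cite[Sect.~2.7.2]{AKL}.

\subsection{Crossed instantons}

For two transverse planes, the residue relations on one plane do not depend on the other. This forces the variables to separate.

\begin{proof}[Proof of Theorem \ref{thm:crossed}]
Put $W(v,v')=\sfC\sfZ$, where $\sfC=\pm\prod_{i,j}(v'_j-v_i-s_3-s_4)$. Let $\omega$ be a resonance among the $v_i$. By Lemma \ref{lem:weights},
\[
\sfr_\omega=\sfr^0_\omega\prod_je(-P_{12}\,e^{v'_j}R_\omega^*),
\]
where $\sfr^0_\omega$ is the constant for the plane $\C^2_{12}$ alone. On $\omega=0$ we have $\sum_ie^{v_i}-P_{12}R_\omega=\sum_ie^{v_i^\omega}$. Comparing divisors in each $v'_j$ gives $\sfC(v,v')\,\sfr_\omega=\sfC(v^\omega,v')\,\sfr^0_\omega$. By Theorem \ref{thm:res} and Lemma \ref{lem:weights}, $W$ has the following properties as a function of $v$.
\begin{enumerate}
\item[(a)] Its coefficients are symmetric, are $O(v_i^{r_{34}})$ as $v_i\to\infty$, and have only simple poles, which lie along resonances.
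\item[(b)] On $\omega=0$ we have $\omega W=q^{|\omega|}\sfr^0_\omega W(v^\omega)$.
\end{enumerate}
These conditions do not involve $v'$. For a field $\FF\supset\Bbbk$ over which the $v_i$ are independent, let $\mathcal S_\FF\subset\FF(v)[\![q]\!]$ be the $\FF[\![q]\!]$-module of series satisfying them.

By (b), the lowest nonzero coefficient of an element of $\mathcal S_\FF$ has no poles. By (a), it lies in the space $U_\FF$ of symmetric polynomials of degree at most $r_{34}$ in each variable. This space has dimension $N$. By the dual Cauchy identity, $\sfC$ has rank $N$ as a tensor in $\Bbbk[v]\otimes\Bbbk[v']$. So there are points $v'^{(1)},\ldots,v'^{(N)}\in\Q^{r_{34}}$ for which the polynomials $\sfC(v,v'^{(\nu)})$ form a basis of $U_\Bbbk$. No resonance among the $v'_j$ vanishes at a rational point. Hence
\[
F_\nu(v)=W(v,v'^{(\nu)})
\]
is defined and lies in $\mathcal S_\Bbbk$. Subtracting lowest coefficients one at a time shows that the $F_\nu$ form a basis of $\mathcal S_\FF$ for every $\FF$. Taking $\FF=\Bbbk(v')$ and expanding $W$ in this basis gives the $G_\nu$. An expression with fewer terms is impossible at $q=0$, because $\sfC$ has rank $N$.
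\end{proof}

\end{document}
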